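\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,multicol,enumitem,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\nx}{{\bigcirc}}
\newcommand{\wk}{{\boxast}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\R}{\mathbb R}
\newcommand{\ITL}{\mathsf{ITL}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\CEM}{\mathrm{CEM}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Path through the Jungle of\\ Intuitionistic Temporal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

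\begin{document}
\maketitle

\begin{abstract}
Intuitionistic temporal logic can be interpreted on posets, on Euclidean spaces and on general topological spaces, with two readings of `henceforth'. Boudou, Di\'eguez, Fern\'andez-Duque and Kremer determined all inclusions among seven logics arising in this way, and among two matching families of calculi. Their proof depends on the finite model property for expanding posets and on representation theorems for the plane and the real line. We give a self-contained proof that needs none of these results. Both difficult inclusions come from a single step-by-step construction, which works on an arbitrary poset model. It shows in addition that the whole theory of any world of such a model is the theory of a point in the plane.
\end{abstract}

\section{Introduction}

Temporal logics with an intuitionistic base appear in type systems for staged computation \citep{Davies}, in temporal answer set programming \citep{Cabalar} and in topological dynamics \citep{FD18}; see \citet{Zenger} for a recent account. Their models are spaces with a continuous self-map, and the set of valid formulas depends on which spaces and maps are admitted.

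\citet{Jungle} charted this dependence. They consider seven classes of dynamical systems, and attach two calculi to each class, one for a strong and one for a weak `henceforth'. Their main result (Theorem~8.8 of the arXiv version) says that the semantic logics, the strong calculi and the weak calculi are each ordered exactly as in Figure~\ref{fig:order}. The logics are separated by small countermodels, and most of the inclusions are easy. The difficulty lies in the following two.

\paragraph{From expanding posets to the plane.}
Every formula refutable on a poset with a monotone map is refutable on $\R^2$. The original proof first makes the poset finite, by the finite model property of \citet{Balbiani}. It then applies the main theorem of \citet{FD07}, which maps an open part of the plane onto the finite model by means of limit operations on frames, trees of balls, grids, trees of segments, and maps between the two kinds of tree.

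\paragraph{From persistent posets to the line.}
Every formula refutable on a poset with a monotone open map is refutable on $\R$ with an open map. Here the finite model property fails. The original proof passes to a product model, then to a countable submodel, then to the binary tree \citep{Goldblatt}, then to the binary tree with its infinite branches added, and finally to the line, by a theorem of \citet{Kremer13}.

\medskip

We know of no other proof of the classification. In this paper we replace both chains of reductions by one construction. The earlier arguments look for a continuous open map onto a model. For infinite posets such a map need not exist \citep{BG}, so the model has to be prepared first. We use instead an increasing sequence $f_0\peq f_1\peq\cdots$ of very simple continuous maps into the given model, and let a point $x$ satisfy a formula when some $f_k(x)$ does. The maps need not be open and the sequence need not have a limit. Each step supplies one counterexample to one implication in one rational ball, so the size and shape of the poset play no role. We take for granted only elementary topology and the soundness of intuitionistic propositional logic for open sets \citep{Mints}.

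Several ingredients are borrowed. The closest earlier work is \citet{FD07}, which builds on \citet{Slavnov}. From it we take the labelling of nested balls by worlds, the idea of keeping the image of the transition map nowhere dense, and the deformation used in Lemma~\ref{lem:plane}, which is an explicit form of what is there called \emph{pinching}. Repairing one defect at a time is the usual step-by-step method \citep{BRV}, applied to spatial logics by \citet{Gerhardt}. Regarding a point as an increasing sequence of worlds is familiar from Beth semantics and from \citet{Kremer13}. The derivations, the soundness arguments, the projection from $\R^2$ to $\R$, the use of the translation $x\mapsto x+1$ and the countermodels come from \citet{Jungle}; we prove them again, sometimes in shorter form. Our contribution is Proposition~\ref{prop:limit}, which reduces each of the two difficult inclusions to a single extension step.

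\medskip
\noindent\textsc{Layout.}
Sections~\ref{sec:syntax} and~\ref{sec:sem} define the calculi and their semantics, and Section~\ref{sec:sound} proves soundness. Section~\ref{sec:approx} contains the general construction. We apply it to the plane in Section~\ref{sec:plane} and to the line in Section~\ref{sec:line}. Section~\ref{sec:ind} separates the logics and completes the classification, and Section~\ref{sec:conc} closes with a question.

\section{Syntax and axiomatics}\label{sec:syntax}

Formulas are built from countably many variables and $\bot$ by $\wedge,\vee,\to$ and the tenses $\nx$ (next), $\Diamond$ (eventually), $\Box$ (strong henceforth) and $\wk$ (weak henceforth). We abbreviate $\neg$, $\top$ and $\leftrightarrow$ as usual. For $\Theta\subseteq\{\Diamond,\Box,\wk\}$, the language $\mathcal L_\Theta$ allows $\nx$ and the tenses in $\Theta$. The translation $t$ turns each $\Box$ into $\wk$.

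\begin{definition}
The calculus $\ITL$ over $\mathcal L_{\Diamond\Box}$ has modus ponens, necessitation for $\nx$ and for $\Box$, and the following axiom schemas.
\begin{multicols}{2}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item intuitionistic tautologies
\item $\neg\nx\bot$
\item $\nx(\varphi\wedge\psi)\leftrightarrow\nx\varphi\wedge\nx\psi$
\item $\nx(\varphi\vee\psi)\leftrightarrow\nx\varphi\vee\nx\psi$
\item $\nx(\varphi\to\psi)\to(\nx\varphi\to\nx\psi)$
\item $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$
\item $\Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi)$
\item $\Box\varphi\to\varphi$
\item $\Box\varphi\to\nx\Box\varphi$
\item $\varphi\to\Diamond\varphi$
\item $\nx\Diamond\varphi\to\Diamond\varphi$
\item $\Box(\varphi\to\nx\varphi)\to(\varphi\to\Box\varphi)$
\item $\Box(\nx\varphi\to\varphi)\to(\Diamond\varphi\to\varphi)$
\end{enumerate}
\end{multicols}
\noindent The calculus $\ITL^0$ has the schema $\mathrm{WH}$: $\Box\varphi\to\Box\nx\varphi$ in place of (ix).
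\end{definition}

Four further schemas generate the remaining calculi:
\begin{align*}
\CD(\varphi,\psi)&=\Box(\varphi\vee\psi)\to\Box\varphi\vee\Diamond\psi,\\
\CD^-(\varphi)&=\CD(\neg\varphi,\varphi),\\
\FS(\varphi,\psi)&=(\nx\varphi\to\nx\psi)\to\nx(\varphi\to\psi),\\
\CEM(\varphi,\psi)&=\neg\nx\varphi\wedge\nx\neg\neg\varphi\to\nx\psi\vee\neg\nx\psi.
\end{align*}
Each row of Table~\ref{tab} is indexed by a class $\Omega$ of systems, explained in the next section. The \emph{strong calculus} $\Lambda_\Omega$ is $\ITL$ plus the added axioms of that row. The \emph{weak calculus} $\Lambda^*_\Omega$ is $t(\ITL^0+\text{added axioms})$ in the first three rows, and $t(\Lambda_\Omega)$ in the other four. We identify a calculus with its set of theorems.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
$\Omega$ & systems & name of $\Lambda_\Omega$ & added axioms & profile $\pi(\Omega)$\\
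\hline
$\mathsf c$ & all & $\ITL$ & none & $\varnothing$\\
$\R^2$ & on the plane & $\mathsf{ETL}$ & $\CD^-$ & $\CD^-$\\
$\R$ & on the line & $\mathsf{RTL}$ & $\CD^-,\CEM$ & $\CD^-,\CEM$\\
$\mathsf e$ & expanding posets & $\mathsf{CDTL}$ & $\CD$ & $\CD^-,\CD$\\
$\mathsf o$ & open & $\ITL^+$ & $\FS$ & $\CEM,\FS$\\
$\mathsf o\cap\R$ & open, on the line & $\mathsf{ETL}^+$ & $\FS,\CD^-$ & $\CD^-,\CEM,\FS$\\
$\mathsf p$ & persistent posets & $\mathsf{CDTL}^+$ & $\FS,\CD$ & $\CD^-,\CD,\CEM,\FS$\\
\hline
\end{tabular}
\caption{The seven classes, their calculi and their profiles.}\label{tab}
\end{table}

Write $\Omega\sqsubseteq\Omega'$ if $\pi(\Omega)\subseteq\pi(\Omega')$. By inspection, this is the partial order generated by the eight arrows of Figure~\ref{fig:order}, that is, by
\[
\mathsf c\sqsubseteq\R^2\sqsubseteq\mathsf e\sqsubseteq\mathsf p,\qquad
\R^2\sqsubseteq\R\sqsubseteq\mathsf o\cap\R\sqsubseteq\mathsf p,\qquad
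\mathsf c\sqsubseteq\mathsf o\sqsubseteq\mathsf o\cap\R.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,thick,xscale=2,yscale=0.9]
\node (c) at (0,0) {$\mathsf c$};
\node (pl) at (1,0.5) {$\R^2$};
\node (e) at (2,1.2) {$\mathsf e$};
\node (r) at (2,0) {$\R$};
\node (o) at (1.5,-1) {$\mathsf o$};
\node (ro) at (3,-0.3) {$\mathsf o\cap\R$};
\node (p) at (4,0.4) {$\mathsf p$};
\path (c) edge (pl) edge (o) (pl) edge (e) edge (r)
      (r) edge (ro) (o) edge (ro) (e) edge (p) (ro) edge (p);
\end{tikzpicture}
\caption{The order $\sqsubseteq$. Arrows lead to larger logics.}\label{fig:order}
\end{figure}

\begin{lemma}\label{lem:syntax}
$\Lambda_\Omega$ contains all instances of the schemas in $\pi(\Omega)$, and $\Lambda^*_\Omega$ contains their translations. If $\Omega\sqsubseteq\Omega'$, then $\Lambda_\Omega\subseteq\Lambda_{\Omega'}$ and $\Lambda^*_\Omega\subseteq\Lambda^*_{\Omega'}$.
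\end{lemma}

\begin{proof}
$\CD^-$ is a special case of $\CD$. Also $\FS$ yields $\CEM$: from $\neg\nx\varphi$ we get $\nx\varphi\to\nx\bot$, hence $\nx\neg\varphi$ by $\FS$, and this contradicts $\nx\neg\neg\varphi$ by (v) and (ii). This proves the first claim.

The added axioms of a row belong to its profile, and the first three rows are downward closed under $\sqsubseteq$. So the second claim follows once $\mathrm{WH}$ is derived in $\ITL$. By (ix), necessitation and (xii) we have $\Box\varphi\to\Box\Box\varphi$. By (viii), necessitation and (v) we have $\nx\Box\varphi\to\nx\varphi$, whence $\Box\varphi\to\nx\varphi$ by (ix), and $\Box\Box\varphi\to\Box\nx\varphi$ by necessitation and (vi). Composing gives $\mathrm{WH}$.
\end{proof}

\section{Semantics}\label{sec:sem}

A \emph{(dynamical) system} is a topological space $X$ with a continuous map $S\colon X\to X$. It is \emph{open} if $S$ sends open sets to open sets. A set $A$ is \emph{invariant} if $S[A]\subseteq A$. We topologize a poset $(W,\peq)$ by its up-sets, so that a self-map is continuous exactly when it is monotone, and we write ${\uparrow}w=\{v:v\seq w\}$. A system on a poset is an \emph{expanding poset}, and an open one is a \emph{persistent poset}.

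\begin{definition}
For open $A,B\subseteq X$ put $A^\omega=\bigcap_{n\ge0}S^{-n}[A]$ and
\[
A\to B=((X\setminus A)\cup B)^\circ,\qquad
\nx A=S^{-1}[A],\qquad
\Diamond A=\bigcup_{n\geq0}S^{-n}[A],\qquad
\wk A=(A^\omega)^\circ,
\]
where $^\circ$ denotes interior. Let $\Box A$ be the largest invariant open subset of $A$. A \emph{model} is a system with an open set $\val p$ for each variable $p$. The set $\val\varphi$ is computed by these operations, with $\varnothing,\cap,\cup$ for $\bot,\wedge,\vee$. We write $x\models\varphi$ for $x\in\val\varphi$. The logic $\ITL^\Omega_\Theta$ consists of the formulas of $\mathcal L_\Theta$ that hold at all points of all models on systems in $\Omega$.
\end{definition}

The clause for $\wk$ is due to \citet{Kremer04}. On a poset, $w\not\models\alpha\to\beta$ means that some $v\seq w$ satisfies $\alpha$ but not $\beta$.

\begin{lemma}\label{lem:boxes}
We always have $\Box A\subseteq\wk A\subseteq A^\omega\subseteq A$. On open systems $\Box A=\wk A$, and on expanding posets $\Box A=\wk A=A^\omega$.
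\end{lemma}

\begin{proof}
The set $A^\omega$ is the largest invariant subset of $A$, which gives the inclusions. If $S$ is open, then $S[\wk A]$ is an open subset of $A^\omega$, so $\wk A$ is invariant. On a poset, $A^\omega$ is itself open.
\end{proof}

\section{Soundness}\label{sec:sound}

We treat the two readings of `henceforth' together.

\begin{theorem}\label{thm:sound}
For each $\Omega$ in Table~\ref{tab}, $\Lambda_\Omega\subseteq\ITL^\Omega_{\Diamond\Box}$ and $\Lambda^*_\Omega\subseteq\ITL^\Omega_{\Diamond\wk}$.
\end{theorem}

\begin{proof}
Let $H$ be $\Box$ or $\wk$, and let $A,B$ be open. An implication is true everywhere exactly when the value of its antecedent is included in that of its consequent.

\smallskip\noindent\textsc{The basic axioms.}
Axiom (i) and modus ponens are sound for open sets. Axioms (ii)--(v), (x), (xi) and $\nx$-necessitation hold because preimages commute with unions and intersections. The operator $H$ fixes $X$, preserves binary intersections and satisfies $HA\subseteq A$, which gives necessitation, (vi) and (viii).

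The orbit of a point of $H(A\to B)$ stays in $A\to B$, so it meets $B$ if it meets $A$; this is (vii). If an orbit stays in $\nx A\to A$ and meets $A$, then by backward induction it starts in $A$; this is (xiii). For (xii), let $V=A\cap H(A\to\nx A)$. By forward induction $V\subseteq A^\omega$, so $V\subseteq\wk A$. If $H=\Box$, then $V$ is moreover invariant, so $V\subseteq\Box A$.

Axiom (ix) holds for $\Box$ since $\Box A$ is invariant. By Lemma~\ref{lem:boxes} it also holds for $\wk$ on the last four classes of the table. Finally, $\mathrm{WH}$ holds for $\wk$ since $A^\omega\subseteq(\nx A)^\omega$.

\smallskip\noindent$\CD$ \textsc{on posets.}
An orbit inside $A\cup B$ stays in $A$ or meets $B$. Now apply Lemma~\ref{lem:boxes}.

\smallskip\noindent$\FS$ \textsc{on open systems.}
For $V=\nx A\to\nx B$, the set $S[V]$ is open and $S[V]\cap A\subseteq B$. Hence $S[V]\subseteq A\to B$.

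\smallskip\noindent$\CD^-$ \textsc{on} $\R^d$.
Let $G=H(\neg A\cup A)$ and let $K$ be a connected component of $G$. Each $S^n[K]$ is connected, so it lies in one of the disjoint open sets $\neg A$ and $A$. Thus $K\subseteq\Diamond A$ or $K\subseteq(\neg A)^\omega$. Components of $G$ are open, so $G\setminus\Diamond A$ is an open subset of $(\neg A)^\omega$. It is also invariant if $H=\Box$. In both cases $G\setminus\Diamond A\subseteq H\neg A$.

\smallskip\noindent$\CEM$ \textsc{on} $\R$.
Let $I$ be an open interval inside $\neg\nx A\cap\nx\neg\neg A$. Then $S[I]$ is a connected subset of $\overline A\setminus A$, which has empty interior. So $S$ is constant on $I$, and $I\subseteq\nx B$ or $I\subseteq\neg\nx B$.
\end{proof}

\section{Approximations}\label{sec:approx}

In this section and the next two, we fix a model on an expanding poset $(W,\peq,S)$, of any cardinality, and a dimension $d\geq1$. Let $U_n\subseteq\R^d$ be the open ball of radius $1/3$ about $(n,0,\dots,0)$, and let $U=\bigcup_{n\geq0}U_n$. The ball $U_n$ will represent time $n$.

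\begin{definition}
A \emph{plateau} of a map $f\colon U\to W$ at $x\in U$ is an open ball $D\subseteq U$ with $x\in\overline D$ on which $f$ has the constant value $f(x)$. A \emph{labelling} is a continuous map $f\colon U\to W$ with a plateau at every point. Labellings are ordered pointwise.
\end{definition}

By contracting a plateau towards $x$, we can fit it into any neighbourhood of $x$. We will change labellings in only one way, by raising their value on small balls.

\begin{lemma}\label{lem:raise}
Let $f$ be a labelling and $m\geq 0$. For each $n\geq m$, let $v_n\in W$ and let $C_n,D_n$ be open balls such that $\overline{C_n}\subseteq D_n\subseteq U_n$ and $f$ is constant on $D_n$ with value $\peq v_n$. Let $f'$ be $v_n$ on each $C_n$ and agree with $f$ elsewhere. Then $f'$ is a labelling and $f\peq f'$.
\end{lemma}

\begin{proof}
Clearly $f\peq f'$. The $f'$-preimage of an up-set $A$ is the open set $f^{-1}[A]\cup\bigcup\{C_n:v_n\in A\}$. At a point of $C_n$, the ball $C_n$ is a plateau. At a boundary point of $C_n$, take a small ball in $D_n$ that touches $C_n$ there from outside. Any other point has a neighbourhood on which $f'=f$.
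\end{proof}

Along with the labels we build a transition map. It may change from one step to the next, but only by a small fraction of the \emph{margin}
\[
\rho_f(x)=\dist\bigl(x,\ \R^d\setminus f^{-1}[{\uparrow}f(x)]\bigr)\qquad(x\in U).
\]
Note that $0<\rho_f(x)\leq1/3$, because $f^{-1}[{\uparrow}f(x)]$ is an open subset of $U$ containing $x$.

\begin{definition}\label{def:ext}
An \emph{approximation} is a pair $(f,T)$, where $f$ is a labelling, $T\colon\R^d\to\R^d$ is continuous, $T[U_n]\subseteq U_{n+1}$ for all $n$, and $fT=Sf$ on $U$. An approximation $(f',T')$ is an \emph{$\varepsilon$-extension} of $(f,T)$ if $f\peq f'$, $T'=T$ outside $U$, and
\begin{equation}\label{eq:small}
|T'z-Tz|\leq\varepsilon\,\rho_f(Tz)\qquad\text{for all }z\in U.
\end{equation}
A set $\mathcal A$ of approximations is \emph{extensible} if the following holds. Given $(f,T)\in\mathcal A$, $\varepsilon\in(0,1)$, a finite $F\subseteq U$, an open $V\subseteq U$, a point $x\in V$ and a world $v\seq f(x)$, there is an $\varepsilon$-extension $(f',T')\in\mathcal A$ with $f'=f$ on $F$ and $v\in f'[V]$.
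\end{definition}

\begin{proposition}\label{prop:limit}
Let $\mathcal A$ be extensible, $(f_0,T_0)\in\mathcal A$ and $x_0\in U$. Then there is a model on a system $(\R^d,T)$ in which $x_0$ satisfies exactly the same formulas of $\mathcal L_{\Diamond\Box\wk}$ as $f_0(x_0)$. The map $T$ is a uniform limit of maps occurring in $\mathcal A$.
\end{proposition}

\begin{proof}
Let $(V_k,\alpha_k,\beta_k)_{k\geq0}$ list all triples consisting of an open ball in $U$ with rational centre and radius, and two formulas. We define $(f_k,T_k)\in\mathcal A$ and finite sets $F_k$, starting from $F_0=\{x_0\}$.

Suppose that $f_k(x)\not\models\alpha_k\to\beta_k$ for some $x\in V_k$. Choose $v\seq f_k(x)$ satisfying $\alpha_k$ but not $\beta_k$. Take a $2^{-k-1}$-extension $(f_{k+1},T_{k+1})\in\mathcal A$ with $f_{k+1}=f_k$ on $F_k$ and $f_{k+1}(y)=v$ for some $y\in V_k$. Put $F_{k+1}=F_k\cup\{y\}$, so that $v$ is the \emph{final label} of $y$: it never changes again. If there is no such $x$, change nothing.

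By \eqref{eq:small}, the maps $T_k$ converge uniformly to a continuous map $T$. For each formula $\varphi$ define the open set
\[
[\varphi]=\{x\in U: f_k(x)\models\varphi\text{ for some }k\}.
\]
Labels increase, so `some $k$' may be read as `all large $k$'. These sets have two properties.

\smallskip\noindent
(a) \emph{If $V\subseteq U$ is open and $V\not\subseteq[\alpha\to\beta]$, then some $y\in V$ has a final label satisfying $\alpha$ but not $\beta$.}

Take $x\in V\setminus[\alpha\to\beta]$ and $k$ with $x\in V_k\subseteq V$ and $(\alpha_k,\beta_k)=(\alpha,\beta)$. Step $k$ provides $y$.

\smallskip\noindent
(b) \emph{For $x\in U$, we have $x\in[\nx\alpha]$ if and only if $Tx\in[\alpha]$.}

Suppose that $Tx\in[\alpha]$, say $f_j(Tx)\models\alpha$. By continuity of $f_j$, we have $f_j(T_kx)\models\alpha$ for some $k\geq j$. Then $Sf_k(x)=f_k(T_kx)\models\alpha$, so $x\in[\nx\alpha]$.

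Conversely, suppose that $f_j(x)\models\nx\alpha$. For all $k\geq j$ we have $f_k(T_kx)=Sf_k(x)\models\alpha$, and therefore
\[
\delta_k:=\dist(T_kx,\ \R^d\setminus[\alpha])\ \geq\ \rho_{f_k}(T_kx)>0.
\]
By \eqref{eq:small}, $\delta_{k+1}\geq(1-2^{-k-1})\delta_k$. Since $\prod_k(1-2^{-k-1})>0$, the limit $Tx$ has positive distance from $\R^d\setminus[\alpha]$. This proves (b).

\smallskip
Taking $\alpha=\top$ in (b) shows that $T[U]\subseteq U$. By iteration,
\begin{equation}\label{eq:next}
[\nx^n\alpha]=U\cap T^{-n}[\alpha]\qquad(n\geq0).
\end{equation}
Give $(\R^d,T)$ the valuation $\val p=[p]$. We prove by induction that $U\cap\val\varphi=[\varphi]$. Variables, $\bot$, $\wedge$ and $\vee$ are immediate. The cases of $\nx$ and $\Diamond$ follow from \eqref{eq:next}, since $[\Diamond\alpha]=\bigcup_n[\nx^n\alpha]$.

\smallskip\noindent\textsc{Implication.}
By the induction hypothesis, $V=U\cap\val{\alpha\to\beta}$ is the largest open subset of $U$ whose intersection with $[\alpha]$ lies in $[\beta]$. Now $[\alpha\to\beta]$ is such a subset, so $[\alpha\to\beta]\subseteq V$. If the inclusion were strict, (a) would give a point of $V$ in $[\alpha]\setminus[\beta]$.

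\smallskip\noindent\textsc{Henceforth.}
By Lemma~\ref{lem:boxes} applied in $W$, we have $[\wk\alpha]=[\Box\alpha]\subseteq[\alpha]\cap[\nx\Box\alpha]$. So by (b), $[\Box\alpha]$ is a $T$-invariant open subset of $\val\alpha$, and
\[
[\Box\alpha]\subseteq U\cap\val{\Box\alpha}\subseteq U\cap\val{\wk\alpha}=:V.
\]
Suppose that $V\not\subseteq[\Box\alpha]=[\top\to\Box\alpha]$. By (a), some $y\in V$ has a final label that refutes $\Box\alpha$. By Lemma~\ref{lem:boxes}, this label refutes some $\nx^n\alpha$. Then \eqref{eq:next} and the induction hypothesis give $T^ny\notin\val\alpha$, contradicting $y\in\val{\wk\alpha}$. Hence the three sets are equal, which settles both $\Box\alpha$ and $\wk\alpha$.

\smallskip
The proposition follows, since the final label of $x_0$ is $f_0(x_0)$.
\end{proof}

\section{Euclidean spaces}\label{sec:plane}

We must compare the plane with the line and with expanding posets. The first comparison is direct.

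\begin{proposition}\label{prop:proj}
Every formula valid on $\R^2$ is valid on $\R$.
\end{proposition}

\begin{proof}
Given a system $(\R,T)$, equip $\R^2$ with the map $(x,y)\mapsto(Tx,y)$. Then $A\mapsto A\times\R$ commutes with all the semantic operations. For $\Box$, this is because an invariant open subset of $A\times\R$ projects to an invariant open subset of $A$. So a countermodel on $\R$ yields one on $\R^2$.
\end{proof}

For the second we need an extensible set. If we raise the label on a small ball, the next label must be raised too, and so on for ever. We therefore choose one ball in each later $U_n$, and redirect $T$ so that each of these balls is sent along a segment into the next. The balls avoid the old image of $T$, so no other point is affected.

\begin{lemma}\label{lem:plane}
If $d\geq2$, the set of approximations $(f,T)$ with $T[U]$ nowhere dense is extensible.
\end{lemma}

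\begin{proof}
Let $f,T,\varepsilon,F,V,x,v$ be as in Definition~\ref{def:ext}, with $x\in U_m$. The set $Z=\overline{T[U]}\cup F$ is closed and nowhere dense. For $y\in U$, let $N(y)$ be the open ball about $y$ of radius $\varepsilon\rho_f(y)/3$.

\smallskip\noindent\textsc{The new labels.}
Put $y_m=x$, and make the following choices by recursion on $n\geq m$. Given $y_n\in U_n$, take a plateau $D_n\subseteq N(y_n)\cap U_n$ at $y_n$, with $D_m\subseteq V$. Take $c_n\in D_n\setminus Z$ and put $y_{n+1}=Tc_n$. Then take $r_n>0$ so small that the closed ball $B_n$ of radius $3r_n$ about $c_n$ satisfies
\[
B_n\subseteq D_n\setminus Z\qquad\text{and}\qquad T[B_n]\subseteq N(y_{n+1}).
\]
Let $C_n$ be the open ball of radius $r_n$ about $c_n$.

Write $u_n=S^{n-m}f(x)$ and $v_n=S^{n-m}v$, so that $u_n\peq v_n$. Since $fT=Sf$, induction shows that $f$ has value $u_n$ on $D_n\cup\{y_n\}$ and value $u_{n+1}$ on $T[B_n]$. By Lemma~\ref{lem:raise}, raising $f$ to $v_n$ on each $C_n$ gives a labelling $f'\seq f$. It agrees with $f$ on $Z$, hence on $F$, and it takes the value $v$ at $c_m\in V$.

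\smallskip\noindent\textsc{The new map.}
The segment $L_n$ from $c_{n+1}$ to $y_{n+1}$ lies in $D_{n+1}\cup\{y_{n+1}\}$. It ends outside $B_{n+1}$, because $y_{n+1}\in Z$. Choose a homeomorphism $\gamma_n\colon[0,2]\to L_n$ with $\gamma_n(0)=c_{n+1}$, $\gamma_n(1)\in\partial C_{n+1}$ and $\gamma_n(2)=y_{n+1}$. Let $T'=T$ outside the balls $B_n$, and for unit vectors $e$ put
\[
T'(c_n+sr_ne)=
\begin{cases}
\gamma_n(s)&\text{if }0\leq s\leq2,\\
T\bigl(c_n+3(s-2)r_ne\bigr)&\text{if }2\leq s\leq3.
\end{cases}
\]
The two clauses agree at $s=2$, and the second agrees with $T$ at $s=3$. The family $(B_n)$ is locally finite, so $T'$ is continuous. We have $T'[B_n]\subseteq T[B_n]\cup L_n\subseteq U_{n+1}$. Thus the image of $U$ gains at most one segment in each $U_{n+1}$, and since $d\geq2$ it remains nowhere dense.

\smallskip\noindent\textsc{Commutation.}
We check that $f'(T'z)=Sf'(z)$ for $z\in U$.
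\begin{itemize}[itemsep=0pt]
\item If $z\in C_n$, then $T'z\in C_{n+1}$, and both sides are $v_{n+1}$.
\item If $z\in B_n\setminus C_n$, then $T'z$ lies in $L_n\setminus C_{n+1}$ or in $T[B_n]\subseteq Z$, and both sides are $u_{n+1}$.
\item If $z$ lies in no $B_n$, then $T'z=Tz\in Z$, and the equation reads $f(Tz)=Sf(z)$.
\end{itemize}

\noindent\textsc{The estimate.}
Let $z\in B_n$ and $\rho=\rho_f(y_{n+1})$. Both $Tz$ and $T'z$ lie in $N(y_{n+1})$, so $|T'z-Tz|\leq2\varepsilon\rho/3$. The points $Tz$ and $y_{n+1}$ have the same $f$-label, so their margins are distances to the same set. Hence $\rho_f(Tz)\geq\rho-\varepsilon\rho/3\geq2\rho/3$, and \eqref{eq:small} follows.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $w$ be a world of a model on an expanding poset, and let $d\geq2$. In some model on $\R^d$, the origin satisfies exactly the same formulas as $w$. In particular, $\ITL^{\R^2}_{\Diamond\Box\wk}\subseteq\ITL^{\mathsf e}_{\Diamond\Box\wk}$.
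\end{theorem}

\begin{proof}
Let $f_0$ have the constant value $S^nw$ on $U_n$. Let $T_0(x_1,\dots,x_d)=(g(x_1),0,\dots,0)$, where $g\colon\R\to\R$ is continuous and equals $n+1$ on $[n-\frac13,n+\frac13]$ for each $n\geq0$. Then $(f_0,T_0)$ is an approximation with $T_0[U]$ nowhere dense. Apply Lemma~\ref{lem:plane} and Proposition~\ref{prop:limit}, with $x_0$ the origin.
\end{proof}

\section{Persistent posets and the real line}\label{sec:line}

When $S$ is open, a new label can be traced back to time $0$, and the transition map never has to change.

\begin{lemma}\label{lem:line}
If $d=1$ and $(W,\peq,S)$ is persistent, the set of approximations $(f,T)$ with $Tz=z+1$ for all $z$ is extensible.
\end{lemma}

\begin{proof}
Let $f,F,V,x,v$ be as in Definition~\ref{def:ext}, with $x\in U_m$, and put $y=x-m\in U_0$. Since $S^m$ is open, $S^m[{\uparrow}f(y)]$ is an up-set containing $S^mf(y)=f(x)$. So $v=S^mu$ for some $u\seq f(y)$.

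Take a plateau $D\subseteq U_0$ at $y$ with $D+m\subseteq V$. Since $F$ is finite, there is an open interval $C$ with $\overline C\subseteq D$ whose integer translates all miss $F$. On $D+n$ the labelling $f$ has the constant value $S^nf(y)\peq S^nu$. By Lemma~\ref{lem:raise} we may raise it to $S^nu$ on $C+n$, for every $n\geq0$. The resulting labelling $f'$ satisfies $f'T=Sf'$, agrees with $f$ on $F$, and has value $v$ on $C+m\subseteq V$. Condition \eqref{eq:small} is trivial for $T'=T$.
\end{proof}

\begin{theorem}\label{thm:line}
Let $w$ be a world of a model on a persistent poset. In some model on $\R$ with the map $z\mapsto z+1$, the point $0$ satisfies exactly the same formulas as $w$. In particular, $\ITL^{\mathsf o\cap\R}_{\Diamond\Box\wk}\subseteq\ITL^{\mathsf p}_{\Diamond\Box\wk}$.
\end{theorem}

\begin{proof}
Let $f_0$ have the constant value $S^nw$ on $U_n$. Apply Lemma~\ref{lem:line} and Proposition~\ref{prop:limit}, with $x_0=0$.
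\end{proof}

\section{Independence}\label{sec:ind}

Four models suffice to rule out all further inclusions. The second and third are those of \citet{Jungle}, and the other two are smaller variants of theirs.

\begin{lemma}\label{lem:counter}
$\CD^-$ fails on $\mathsf o$, $\CD$ fails on $\mathsf o\cap\R$, $\FS$ fails on $\R$, and both $\CEM$ and $\FS$ fail on $\mathsf e$. The same holds for their translations under $t$.
\end{lemma}

\begin{proof}
In each of the following models, the failure occurs at the point $0$.
\begin{enumerate}[label=(\arabic*)]
\item On $\mathbb Q$, let $Sx=2x$ and $\val p=\{x:x>\sqrt2\}$. Then $\val{\neg p\vee p}=\mathbb Q$, while $\val{\Box\neg p}=\{x:x<0\}$ and $\val{\Diamond p}=\{x:x>0\}$. So $\CD^-(p)$ fails.
\item On $\R$, let $Sx=2x$, $\val p=(-\infty,1)$ and $\val q=(0,\infty)$. Then $\val{p\vee q}=\R$, while $\val{\Box p}=(-\infty,0)$ and $\val{\Diamond q}=(0,\infty)$. So $\CD(p,q)$ fails.
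\item On $\R$, let $Sx=0$ and $\val p=(0,\infty)$. Then $\val{\nx p}=\val{\nx\neg p}=\varnothing$. So $\FS(p,\bot)$ fails.
\item On the chain $0\prec1\prec2$, let $Sx=\min(x,1)$, $\val p=\{2\}$ and $\val q=\{1,2\}$. Then $\nx p$, $\neg p$ and $\neg\nx q$ hold nowhere, and $0\not\models\nx q$. So $\CEM(p,q)$ and $\FS(p,\bot)$ fail.
\end{enumerate}
The first two systems are open, so $\Box$ and $\wk$ agree on them by Lemma~\ref{lem:boxes}. The formulas in (3) and (4) are unchanged by $t$.
\end{proof}

We can now prove the classification theorem of \citet{Jungle}.

\begin{theorem}\label{thm:main}
Let $\Omega$ range over the seven classes of Table~\ref{tab}, and let $(\mathsf L_\Omega)$ be one of the following families:
\begin{enumerate}[itemsep=0pt]
\item the strong calculi $\Lambda_\Omega$;
\item the weak calculi $\Lambda^*_\Omega$;
\item the logics $\ITL^\Omega_\Theta$, for a fixed $\Theta$ among $\{\Diamond,\Box,\wk\}$, $\{\Diamond,\Box\}$ and $\{\Diamond,\wk\}$.
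\end{enumerate}
Then $\mathsf L_\Omega\subseteq\mathsf L_{\Omega'}$ if and only if $\Omega\sqsubseteq\Omega'$. Thus the seven logics of each family are distinct, and are ordered exactly as in Figure~\ref{fig:order}.
\end{theorem}

\begin{proof}
Suppose that $\Omega\sqsubseteq\Omega'$. For the calculi, the inclusion is Lemma~\ref{lem:syntax}. For the semantic logics it suffices to consider the eight arrows of Figure~\ref{fig:order}. Those from $\R^2$ to $\R$, from $\R^2$ to $\mathsf e$ and from $\mathsf o\cap\R$ to $\mathsf p$ are Proposition~\ref{prop:proj}, Theorem~\ref{thm:plane} and Theorem~\ref{thm:line}. Each of the other five leads from a class to a subclass.

Now suppose that $\Omega\not\sqsubseteq\Omega'$, and take a schema $\sigma\in\pi(\Omega)\setminus\pi(\Omega')$. Read $\sigma$ as $t(\sigma)$ if the language lacks $\Box$. By Lemma~\ref{lem:syntax} and Theorem~\ref{thm:sound}, all instances of $\sigma$ belong to $\mathsf L_\Omega$. Table~\ref{tab} shows the following.
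\begin{itemize}[itemsep=0pt]
\item If $\sigma=\CD^-$, then $\Omega'\sqsubseteq\mathsf o$.
\item If $\sigma=\CD$, then $\Omega'\sqsubseteq\mathsf o\cap\R$.
\item If $\sigma=\FS$, then $\Omega'\sqsubseteq\R$ or $\Omega'\sqsubseteq\mathsf e$.
\item If $\sigma=\CEM$, then $\Omega'\sqsubseteq\mathsf e$.
\end{itemize}
By Lemma~\ref{lem:counter} and the semantic inclusions just proved, some instance of $\sigma$ is not valid on $\Omega'$. By Theorem~\ref{thm:sound}, it does not belong to $\mathsf L_{\Omega'}$.
\end{proof}

The same models classify the semantic logics without `eventually'.

\begin{corollary}\label{cor:free}
The third item of Theorem~\ref{thm:main} also holds when $\Theta$ is $\{\Box,\wk\}$, $\{\Box\}$ or $\{\wk\}$.
\end{corollary}

\begin{proof}
The inclusions pass to fragments. In the separation argument, replace $\CD^-(p)$ and $\CD(p,q)$ respectively by
\[
\Box(\neg p\vee p)\to\Box\neg p\vee\neg\Box\neg p
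\qquad\text{and}\qquad
\Box(p\vee q)\wedge\Box(\nx q\to q)\to\Box p\vee q.
\]
The second is the formula $\mathrm{BI}$ of \citet{Jungle}. Under either reading of `henceforth', each is valid wherever the formula it replaces is valid: the first because $\Diamond p\to\neg\Box\neg p$ is valid, the second by (xiii). They fail at $0$ in models (1) and (2) of Lemma~\ref{lem:counter}, where $\val{\neg\Box\neg p}=\{x:x>0\}$ and $\val{\nx q}=\val q$, respectively.
\end{proof}

In particular $\ITL^{\mathsf c}_\Box\neq\ITL^{\R^2}_\Box$, which \citet{Jungle} left undecided in the last remark of their Section~8.

\section{Concluding remarks}\label{sec:conc}

We have derived the classification from one limit construction, two extension lemmas and four countermodels. Since the given poset is never replaced by a finite one, Theorem~\ref{thm:plane} transfers the entire theory of a world, whereas the finite model property handles one formula at a time.

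The dimension enters Lemma~\ref{lem:plane} only through the fact that segments are nowhere dense, so the construction treats all $d\geq2$ alike. The proof of Proposition~\ref{prop:proj} shows that the logic of $\R^d$ can only shrink as $d$ grows. For $\mathcal L_\Diamond$ it is constant from $d=2$ onwards \citep{Complete}. Our argument does not decide what happens in the presence of `henceforth'.

\begin{question}
Is $\ITL^{\R^d}_{\Diamond\Box\wk}$ the same logic for all $d\geq2$?
\end{question}

\end{document}
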